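\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ome}{\omega}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Absence of Localization for Non-commuting Baths]
{Absence of Localization for a Spin with Non-commuting Ohmic Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

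\begin{abstract}
A spin $1/2$ is studied whose $n=2$ or $3$ components are coupled with equal
strength to independent Bose fields with spectral density $\alpha\ome^s$.
Its lowest energy $E(\bp)$ in a magnetic field $\bp$ is concave, and the spin is
called localized if $E$ has a conical singularity at $\bp=\bzero$.
We prove that in the Ohmic case $s=1$ the spin is not localized for any value of
the coupling constant $\alpha$, and that its correlation at imaginary time $\tau$
is $O(1/\log\tau)$. For $0<1-s\leq c(1+\alpha)^{-\nu}$, with absolute constants
$c,\nu>0$, we prove absence of localization and the bound $O(\tau^{s-1})$.
Hence the coupling needed for localization diverges as $s\to1$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a spin $1/2$ of which two or three components interact with
independent massless Bose fields. The state space is
\begin{equation}
 \BC^2\otimes\cF,\qquad
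 \cF:=\bigoplus_{r=0}^\infty\bigotimes_{\mathrm{sym}}^r L^2((0,1];\BC^n),
 \qquad n\in\{2,3\},
\end{equation}
and the Hamiltonian in a magnetic field $\bp\in\BR^n$ is
\begin{equation}
 H(\bp):=H_f+\sum_{j=1}^n\sigma_j\big(\phi_j(v)-p_j\big),
 \qquad v(\ome):=\sqrt{\alpha\ome^s}. \label{hamil}
\end{equation}
Here $H_f$ is the field energy, $\sigma_j$ are the Pauli matrices, $\phi_j$ is the
$j$-th field and $\alpha>0$. The baths are called Ohmic if $s=1$ and sub-Ohmic if
$s<1$. The system is known as the two-bath spin-boson model for $n=2$, and as the
Bose--Kondo model for $n=3$. It describes a qubit exposed to competing sources of
noise, or an impurity in a magnet.

The lowest energy $E(\bp):=\inf\sigma(H(\bp))$ is concave and depends only on
$|\bp|$. Hence the \emph{local moment}
\begin{equation}
 M:=\lim_{\bp\to\bzero}\frac{E(\bzero)-E(\bp)}{|\bp|}\in[0,1] \label{moment}
\end{equation}
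exists. The spin is \emph{localized} if $M>0$. With a single bath one has $M=1$,
and a single Ohmic bath localizes the spin at large $\alpha$ even in the presence
of a tunnelling term \cite{Spohn}.

Castro Neto, Novais, Borda, Zar\'and and Affleck \cite{CN,Novais} predicted that
two equal Ohmic baths never localize the spin, however strong the coupling.
They named this effect quantum frustration. The perturbative renormalization
group \cite{Sengupta,VBS,ZS,ZD} gives a spin correlation of order $1/\log\tau$ for
$s=1$, and of order $\tau^{s-1}$ for $s$ slightly below $1$, but it applies only to
small $\alpha$. For large $\alpha$ the evidence is numerical. Guo, Weichselbaum,
von Delft and Vojta \cite{Guo} ($n=2$) and Weber and Vojta \cite{WV} ($n=3$) found
a localized phase for $s<1$, whose boundary $\alpha_c(s)$ diverges as $s\to1$.
Formal expansions at large spin lead to the same picture \cite{CKMR,Nahum}.
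We prove the prediction of \cite{CN,Novais} that $M=0$ for all $\alpha$, the
divergence of the phase boundary, and upper bounds with the predicted decay rates.

The mathematical literature on infrared singular spin-boson models deals with one
bath; see \cite{Spohn,HH,BBKM} and the recent work of Betz, Hinrichs, Kraft and
Polzer \cite{BHKP}. Degenerate levels with general couplings were treated by Hasler
and Lange \cite{HL}, at weak coupling and under an infrared condition which
excludes \eqref{hamil}. The classical analogue of our first theorem is Simon's
theorem on chains with continuous symmetry and interaction $|x-y|^{-2}$
\cite{Simon}. It does not apply here, because the path integral over spin
directions has complex weights. The ground state versions of the Mermin--Wagner
argument in \cite{PS,Momoi} assume a bound on the susceptibility of the conserved
charge, and no such bound is available for \eqref{hamil} a priori.

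We borrow some tools from I.~Sasaki's analysis of the Dirac polaron \cite{Sasaki}.
If the mass and the recoil term are deleted from his fiber Hamiltonian, and the
cutoff is the unit ball, one obtains two copies of \eqref{hamil} with $n=3$ and
$s=1$, up to free modes. Sasaki shows, under a binding condition and at any
coupling, that the concave function $E(\bp)$ cannot have slope $1$: a ground state
would then be an eigenvector of one Dirac matrix, and would gain no energy from a
second matrix which anticommutes with it. Concavity, used as in \cite{LMS}, turns
this exclusion into a quantitative bound, which controls the soft photons through
the pull-through formula. He also decomposes the Hamiltonian with respect to a
conserved half-integer angular momentum.

We use concavity, the pull-through formula and the conservation of angular
momentum to exclude \emph{every} positive slope at
$\bp=\bzero$. Suppose that $(\sigma_1,\sigma_2)$ were frozen over $\ell$ octaves
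of frequency. The displaced fields of these octaves would make the angular momentum
fluctuate in time by an amount of order $\sqrt{\alpha\ell}$. This contradicts its
conservation, since $\sigma_3/2$ is too small to compensate. We show that
compensation is possible only if the spin loses a fixed fraction of its spectral
weight within these octaves (Proposition \ref{P window}). This estimate is the main
new step.

Sections 2 and 3 define the model and the angular momenta. The results are stated
in Section 4 and proved in Sections 5 and 6. The appendix contains the standard
facts about the lowest energy that we need.

\section{Definition of the Model}
We always assume $1/2\leq s\leq1$ and put $\ep:=1-s$. For $0\leq\kappa\leq1$ let
$\cF_\kappa$ be the boson Fock space over $L^2((\kappa,1];\BC^n)$, so that
$\cF_0=\cF$ and $\cF_1=\BC$. Let $H_f:=d\Gamma(\ome)$ and $N:=d\Gamma(1)$, and let
$a_j(f)$ be the annihilation operator of the $j$-th field. All test functions $f$
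are real. We set
\begin{equation*}
 \phi_j(f):=a_j(f)^*+a_j(f),\qquad \pi_j(f):=a_j(f)^*-a_j(f).
\end{equation*}
Formula \eqref{hamil} defines an operator $H_\kappa(\bp)$ on
$\BC^2\otimes\cF_\kappa$. By the Kato--Rellich theorem it is self-adjoint on
$\dom(H_f)$ and bounded from below. We write
\begin{equation*}
 E_\kappa(\bp):=\inf\sigma(H_\kappa(\bp)),\qquad
 W_\kappa(h):=E_\kappa(\bzero)-E_\kappa(h\be_1),\quad h\geq0 .
\end{equation*}
For $\kappa>0$ a ground state exists (Proposition \ref{A3}). Ground states are
always normalized.

The frequencies are divided into octaves:
\begin{equation*}
 \ome_i:=2^{-i},\qquad I_i:=(\ome_{i+1},\ome_i],\qquad
 \alpha_i:=\alpha\ome_i^{s-1}=2^{\ep i}\alpha,\qquad i=0,1,2,\dots
\end{equation*}
We put $\lambda(y):=\int_0^y v(\ome)^2\ome^{-1}d\ome=\alpha y^s/s$. Then
$\lambda(\ome_i)\leq2\alpha_i\ome_i$. If $B\subset(0,y]$ is an interval and $H_f^B$
is the energy of the modes in $B$, then
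\begin{gather}
 \norm{a_j(v1_B)u}^2\leq\lambda(y)\inner{u}{H_f^Bu}, \label{abound}\\
 xH_f^B+\sum_{j=1}^n\sigma_j\phi_j(v1_B)\geq-\frac{n\lambda(y)}{x},\qquad x>0.
 \label{square}
\end{gather}
The first bound is Schwarz' inequality. The second follows by completing the square
for each $j$ separately.

For pairs we write $X\wedge u:=X_1u_2-X_2u_1$ and
$\norm{u}^2:=\norm{u_1}^2+\norm{u_2}^2$. The symbols $\sigma$, $a$, $\pi$ without
an index denote the pairs formed by the components $1$ and $2$, also when $n=3$.
The letter $C$ denotes absolute constants, which may change from line to line.

\section{Angular Momentum and the Pull-through Formula}
Let $0<\kappa\leq\ome_k$. For $i<k$ let $N_i$ be the number of bosons in $I_i$, and
define
\begin{equation}
 L_i:=-\im\int_{I_i}a(\ome)^*\wedge a(\ome)\,d\ome,\qquad
 G_k:=\frac{\sigma_3}{2}+\sum_{i=0}^{k-1}L_i .
\end{equation}
The operator $L_i$ is the second quantization of the generator of rotations in the
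$(1,2)$-plane, restricted to $I_i$. Its spectrum consists of integers, and
$|L_i|\leq N_i$. Hence the spectrum of $G_k$ lies in $\mathbb{Z}+1/2$.

\begin{prop}\label{P ang}
Let $V_k:=\sum_{j=1,2}\sigma_j\phi_j(v1_{(\kappa,\ome_k]})-h\sigma_1$. Then $G_k$
strongly commutes with $H_\kappa(h\be_1)-V_k$, and $[G_k,[G_k,V_k]]=V_k$.
In particular, $G_k$ strongly commutes with $H_{\ome_k}(\bzero)$.
\end{prop}
\begin{proof}
Conjugation by $e^{\im\vartheta G_k}$ rotates $(\sigma_1,\sigma_2)$ and the modes of
$(\phi_1,\phi_2)$ above $\ome_k$ through the same angle $\vartheta$. It fixes
$\sigma_3$, $H_f$ and all other modes.
\end{proof}

Let $\kappa>0$ and $A:=H_\kappa(h\be_1)-E_\kappa(h\be_1)$. Since
$\kappa N\leq H_f\leq N$, we have $\dom(A)=\dom(N)$ and
$\dom(A^{1/2})=\dom(N^{1/2})$. Let $X$ be one of $a_j(f)$, $a_j(f)^*$, $G_k$.
The commutator $[A,X]$, computed on finite particle vectors, is $N^{1/2}$-bounded.
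Testing against these vectors, which form a core, one finds that
\begin{equation*}
 Xu\in\dom(A),\qquad AXu=XAu+[A,X]u\qquad\text{for }u\in\dom(A^2).
\end{equation*}
This justifies the commutator computations below. With $X=a_j(f)$ and arbitrary $f$
it gives the pull-through formula (cf.\ \cite[Section 6]{Sasaki})
\begin{equation}
 a_j(\ome)u=(A+\ome)^{-1}\big(a_j(\ome)Au-v(\ome)\sigma_ju\big),
 \qquad u\in\dom(A^2), \label{pull}
\end{equation}
for almost every $\ome\in(\kappa,1]$.

\section{Absence of Localization}
In both theorems $n=2$ or $n=3$.

\begin{thm}\label{T1}
Let $s=1$. Then $M=0$ for every $\alpha>0$.
\end{thm}

The next theorem gives rates, and extends the result to sub-Ohmic baths.

\begin{thm}\label{T2}
There are absolute constants $c,\nu>0$, and for each $\alpha>0$ a constant
$C_\alpha$, such that the following holds whenever
\begin{equation}
 0\leq1-s\leq c(1+\alpha)^{-\nu}. \label{range}
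\end{equation}
\begin{itemize}
\item[(i)] Let $0<\kappa\leq1$ and let $\psi$ be a ground state of
$H_\kappa(\bzero)$. Then, for $j\leq n$ and $1\leq\tau\leq1/\kappa$,
\begin{equation*}
 \inner{\sigma_j\psi}{e^{-\tau(H_\kappa(\bzero)-E_\kappa(\bzero))}\sigma_j\psi}
 \leq C_\alpha\Big(1+\int_1^\tau x^{-s}dx\Big)^{-1}.
\end{equation*}
\item[(ii)] For $0<|\bp|\leq1/2$,
\begin{equation*}
 0\leq E(\bzero)-E(\bp)\leq
 \begin{cases}
  C_\alpha|\bp|\,\big(\log(1/|\bp|)\big)^{-1/2} &\text{if } s=1,\\
  C_\alpha|\bp|^{2/(1+s)} &\text{if } s<1.
 \end{cases}
\end{equation*}
In particular $M=0$.
\end{itemize}
\end{thm}

\begin{rem}
The bound (i) is uniform in $\kappa$. It therefore holds for all $\tau\geq1$ for
every limit point of the correlation function as $\kappa\to0$.
\end{rem}

\begin{rem}
By (ii), localization at $s<1$ requires $1+\alpha>(c/(1-s))^{1/\nu}$. The
simulations in \cite{WV} indicate that the optimal exponent is $\nu=1$. Our proof
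gives a larger one. The rates in (i) are the predicted ones, but we do not prove
matching lower bounds.
\end{rem}

\begin{rem}
The proof of Theorem \ref{T1} uses only that $\sigma_1,\sigma_2$ are self-adjoint
contractions which are rotated into each other by a bounded generator, and that the
Hamiltonian at $\bp=\bzero$ is invariant under the rotations about the third axis.
With a larger $\ell_0$ in \eqref{scales}, it applies to any spin, with a magnetic
field along that axis, and with a different coupling constant for the third bath.
The conclusion then concerns the moment in the $(1,2)$-plane.
\end{rem}

\section{Proof of Theorem \ref{T1}}
Up to Proposition \ref{P window} we fix $0<\kappa\leq1$, $h\geq0$ and a ground
state $\psi$ of $H_\kappa(h\be_1)$. Let $A$ be as in Section 3 and
$P_y:=1_{[0,y]}(A)$. Let $\mu$ be the sum of the spectral measures of $A$ in the
vectors $\sigma_1\psi$ and $\sigma_2\psi$. The weight of the spin at energies below
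$y$ is measured by
\begin{equation}
 F(y):=\int\min\{1,(y/x)^{1/2}\}\,d\mu(x),\qquad y>0.
\end{equation}
This function is non-decreasing, and
\begin{equation}
 \inner{\psi}{\sigma_1\psi}^2\leq\mu(\{0\})\leq F(y)\leq2. \label{Fm}
\end{equation}

The first lemma says that the field momenta obey the same kind of bounds as free
ones, with constants independent of $\alpha$. Its proof pairs a shift of the field
with a double commutator, in the manner of \cite{DLS}.

\begin{lem}\label{L mom}
Let $f$ be supported in $I_i\subset(\kappa,1]$, $\norm{f}\leq1$, and
$\pi_j=\pi_j(f)$. For $u,w\in\dom(A^{1/2})$ and $y>0$,
\begin{align}
 |\inner{w}{\pi_ju}|&\leq\sqrt2\,(\ome_iy)^{-1/2}
   \norm{(A+y)^{1/2}w}\,\norm{(A+y)^{1/2}u}, \label{m1}\\
 |\inner{w}{\pi_ju}|&\leq3\ome_i^{-1/2}
   \big(\norm{A^{1/2}w}\,\norm{u}+\norm{w}\,\norm{A^{1/2}u}\big). \label{m2}
\end{align}
Moreover,
\begin{equation}
 \norm{\pi_jP_y}\leq3(y/\ome_i)^{1/2}\quad(y\geq\ome_i),\qquad
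 \norm{A^{1/2}\pi_jP_{\ome_i}}\leq4\ome_i^{1/2}. \label{m3}
\end{equation}
\end{lem}
\begin{proof}
We may assume $f\neq0$. Let $\beta:=\norm{\ome^{-1/2}f}\leq\sqrt2\,\ome_i^{-1/2}$.
For $x\in\BR$ the unitary operator $U:=\exp(\im x\phi_j(f/\ome))$ commutes with the
interaction. Hence
\begin{equation*}
 0\leq U^*AU=A+\im x\pi_j+x^2\beta^2 .
\end{equation*}
The choice $x=\pm\sqrt y/\beta$ gives $\pm\im\pi_j\leq\beta y^{-1/2}(A+y)$, which
implies \eqref{m1}. For unit vectors $u,w$, let $y$ decrease to
$\max\{\norm{A^{1/2}u}^2,\norm{A^{1/2}w}^2\}$. This gives \eqref{m2}.

We have $[A,\pi_j]=\phi_j(\ome f)+2\inner{v}{f}\sigma_j$ and
$[[A,\pi_j],\pi_j]=2\inner{f}{\ome f}$. Let $b:=\norm{\pi_jP_y}$, which is finite.
For a unit vector $u\in\ran P_y$ it follows that
\begin{equation}
 \norm{A^{1/2}\pi_ju}^2=\operatorname{Re}\inner{\pi_ju}{\pi_jAu}+\inner{f}{\ome f}
 \leq yb^2+\ome_i. \label{m4}
\end{equation}
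Now \eqref{m1} with $w=\pi_ju$ yields $b^4\leq4+8(y/\ome_i)b^2$. For $y\geq\ome_i$
this forces $b^2\leq9y/\ome_i$. Inserting the case $y=\ome_i$ in \eqref{m4}, we
obtain the last bound.
\end{proof}

Thus $\pi_j(f)$ maps vectors of low energy to vectors of energy about $\ome_i$.
Different octaves therefore give almost orthogonal vectors.

\begin{lem}\label{L orth}
Let $i$ run over finitely many indices with $I_i\subset(\kappa,1]$. Let $f_i$ be
supported in $I_i$, $\norm{f_i}\leq1$, and $u_i\in\dom(A)$. Put
$d(x):=x^{1/2}+x^{3/4}$. Then
\begin{equation*}
 \Big\|\sum_i\pi_j(f_i)u_i\Big\|\leq C\Big(\sum_i\norm{u_i}^2\Big)^{1/2}
 +C\sum_i\norm{d(A/\ome_i)u_i}.
\end{equation*}
\end{lem}
\begin{proof}
Put $u_i^-:=P_{\ome_i}u_i$. By \eqref{m3},
\begin{align*}
 \norm{\pi_j(f_i)(u_i-u_i^-)}
 &\leq3\sum_{r\geq1}2^{r/2}\norm{(P_{2^r\ome_i}-P_{2^{r-1}\ome_i})u_i}\\
 &\leq C\norm{(A/\ome_i)^{3/4}u_i}.
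\end{align*}
Let $w$ be a unit vector and $\chi(x):=\min\{x,1/x\}^{1/2}$. We apply \eqref{m2} to
$P_{\ome_i}w$ and the second bound in \eqref{m3} to $(1-P_{\ome_i})w$. The result is
\begin{equation*}
 |\inner{w}{\pi_j(f_i)u_i^-}|\leq C\norm{\chi(A/\ome_i)w}\,\norm{u_i}
 +C\norm{(A/\ome_i)^{1/2}u_i}.
\end{equation*}
Since $\sum_i\chi(x/\ome_i)^2\leq4$ for all $x\geq0$, Schwarz' inequality completes
the proof.
\end{proof}

In the next three lemmas we fix integers $0\leq k<m$ such that
\begin{equation}
 \kappa\leq\ome_m,\qquad \ep\ell\leq1,\qquad\text{where }\ell:=m-k. \label{window}
\end{equation}
Sums over $i$ run over $k\leq i<m$. Note that
$\alpha_k\leq\alpha_i\leq2\alpha_k$ for $k\leq i\leq m$. We set
\begin{gather*}
 t:=\ome_m/2,\qquad \xi:=(P_t\sigma_1\psi,P_t\sigma_2\psi),\qquad
 \mu_0:=\norm{\xi}^2=\mu([0,t]),\\
 \Delta:=F(\ome_k)-\mu_0=\int_{x>t}\min\{1,(\ome_k/x)^{1/2}\}\,d\mu(x),\\
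 f_i:=\frac{v}{\ome}1_{I_i},\qquad \Theta:=\sum_i\pi(f_i)\wedge\xi .
\end{gather*}
One has $\alpha_i\log2\leq\norm{f_i}^2\leq\alpha_i$. The vector $\im\Theta$ is the
contribution of a frozen spin to $(G_m-G_k)\psi$.

\begin{lem}\label{L rem}
The following bounds hold:
\begin{gather}
 \norm{(G_m-G_k)\psi-\im\Theta}^2\leq C\alpha_k(\mu_0+\ell\Delta), \label{r1}\\
 \norm{\Theta}^2\leq C\alpha_k\ell\mu_0,\qquad
 \norm{P_t\Theta}^2\leq C\alpha_k\mu_0. \label{r2}
\end{gather}
\end{lem}
\begin{proof}
Put $B_i:=\ome_i(A+\ome_i)^{-1}$ and
$f_{i,r}:=\ome_i^{-1}(1-\ome/\ome_i)^r\,v1_{I_i}$ for $r\geq0$. Then
$\sum_rf_{i,r}=f_i$ and $\norm{f_{i,r}}\leq2^{-r}\sqrt{\alpha_i}$. By \eqref{pull}
and a Neumann series,
\begin{equation}
 a_j(\ome)\psi=-\sum_{r\geq0}f_{i,r}(\ome)B_i^{r+1}\sigma_j\psi,\qquad\ome\in I_i,
 \label{neumann}
\end{equation}
with convergence in the graph norm of $A$. Hence
$L_i\psi=\im\sum_ra(f_{i,r})^*\wedge B_i^{r+1}\sigma\psi$.

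In this formula $a^*$ may be replaced by $\pi$. To see this, let $(e_b)$ be a real
orthonormal basis of $L^2(I_i)$. Annihilation operators commute, so
$a(e_b)\wedge a(e_b)\psi=0$. By \eqref{neumann} this reads
\begin{equation*}
 \sum_r\inner{e_b}{f_{i,r}}\,a(e_b)\wedge B_i^{r+1}\sigma\psi=0 .
\end{equation*}
Summation over $b$ gives $\sum_ra(f_{i,r})\wedge B_i^{r+1}\sigma\psi=0$. Therefore
\begin{equation}
 (G_m-G_k)\psi-\im\Theta=\im\sum_r\sum_i\pi(f_{i,r})\wedge u_{i,r},\qquad
 u_{i,r}:=(B_i^{r+1}-P_t)\sigma\psi. \label{r3}
\end{equation}

We estimate $P_tu_{i,r}$ and $u_{i,r}':=(1-P_t)u_{i,r}$ separately. Since
$\norm{(B_i^{r+1}-1)P_t}\leq(r+1)t/\ome_i$ and $\sum_it/\ome_i\leq1$,
\begin{equation*}
 \sum_i\big(\norm{P_tu_{i,r}}+\norm{d(A/\ome_i)P_tu_{i,r}}\big)
 \leq C(r+1)\sqrt{\mu_0}.
\end{equation*}
At a spectral value $x>t$ the multiplier $B_i^{r+1}$ is at most
$\min\{1,\ome_i/x\}$. Hence $\norm{u_{i,r}'}^2\leq\Delta$, and
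\begin{equation*}
 \sum_i\norm{d(A/\ome_i)u_{i,r}'}^2
 \leq4\int_{x>t}\sum_i\min\Big\{\frac{x}{\ome_i},
 \Big(\frac{\ome_i}{x}\Big)^{1/2}\Big\}d\mu(x)\leq C\Delta .
\end{equation*}
By Schwarz' inequality, $\sum_i\norm{d(A/\ome_i)u_{i,r}'}\leq C\sqrt{\ell\Delta}$.
Lemma \ref{L orth} now bounds the $r$-th term of \eqref{r3} by
\begin{equation*}
 C2^{-r}\sqrt{\alpha_k}\,\big((r+1)\sqrt{\mu_0}+\sqrt{\ell\Delta}\big),
\end{equation*}
and \eqref{r1} follows. The two bounds \eqref{r2} follow from Lemma \ref{L orth}
and from \eqref{m2}, respectively, because $\sum_i(t/\ome_i)^{1/2}\leq C$.
\end{proof}

For the lower bound on $\Theta$ we introduce
\begin{equation}
 Y_k:=\max_{j=1,2}\norm{(1+A/\ome_k)^{-1/2}\sigma_jP_{\ome_k}}\leq1 .
\end{equation}
The trivial bound $Y_k\leq1$ suffices for Theorem \ref{T1}.

\begin{lem}\label{L low}
One has
$\norm{\Theta}^2\geq\alpha_k\mu_0\big(\ell\log2-CY_k\sqrt{\alpha_k\ell}\,\big)$.
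\end{lem}
\begin{proof}
Let $u\in\ran P_t$ and $u_r:=(A/t)^ru$, so that $\norm{u_r}\leq\norm{u}$.
Iteration of \eqref{pull} gives
\begin{equation*}
 a_j(\ome)u=-v(\ome)\sum_{r\geq0}t^r(A+\ome)^{-r-1}\sigma_ju_r,\qquad\ome>2t.
\end{equation*}
Indeed, the remainder after $r$ steps has $L^2(d\ome)$-norm at most
$2^{-r}\norm{N^{1/2}P_t}\,\norm{u}$. Put
\begin{equation*}
 z_i(u):=\ome_i^{-1/2}\sum_{j=1,2}\norm{(A+t)^{1/2}a_j(f_i)u}.
\end{equation*}
Since $\inner{f_i}{v}\leq\alpha_i\ome_i$, we obtain
\begin{equation*}
 z_i(u)\leq4\alpha_k\sum_{j=1,2}\sum_{r\geq0}2^{-r}
 \norm{\ome_i^{1/2}(A+t)^{1/2}(A+\ome_i)^{-1}\sigma_ju_r}.
\end{equation*}
For $x\geq0$ one has $\sum_i\ome_i(x+t)(x+\ome_i)^{-2}\leq C(1+x/\ome_k)^{-1}$.
By Minkowski's inequality,
\begin{equation}
 \Big(\sum_iz_i(u)^2\Big)^{1/2}\leq C\alpha_kY_k\norm{u}. \label{zsum}
\end{equation}

Next let $u,u'\in\ran P_t$, $j,j'\in\{1,2\}$ and $i\leq i'$. The canonical
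commutation relations give
\begin{align*}
 \inner{\pi_j(f_i)u}{\pi_{j'}(f_{i'})u'}
 ={}&\delta_{jj'}\delta_{ii'}\norm{f_i}^2\inner{u}{u'}\\
 &-\inner{a_{j'}(f_{i'})u}{\pi_j(f_i)u'}-\inner{\pi_j(f_i)u}{a_{j'}(f_{i'})u'}.
\end{align*}
By \eqref{m1} with $y=t$, the second line has modulus at most
\begin{equation*}
 C\sqrt{\alpha_k}\,2^{-(i'-i)/2}\big(\norm{u'}z_{i'}(u)+\norm{u}z_{i'}(u')\big).
\end{equation*}
The case $i>i'$ follows by complex conjugation. We expand $\norm{\Theta}^2$ and use
this with $u,u'\in\{\xi_1,\xi_2\}$. The terms with Kronecker symbols add up to
$\mu_0\sum_i\norm{f_i}^2\geq\alpha_k\mu_0\ell\log2$. By \eqref{zsum} and Schwarz'
inequality, the other terms add up to at most $C\alpha_k^{3/2}Y_k\sqrt\ell\,\mu_0$
in modulus.
\end{proof}

The conservation law is used in the following form.

\begin{lem}\label{L cons}
One has
$\norm{(1-P_t)G_m\psi}^2\leq8\alpha_kF(\ome_k)+h\sqrt{F(\ome_k)}/\ome_m$.
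\end{lem}
\begin{proof}
By Proposition \ref{P ang} and \eqref{pull},
\begin{align*}
 \inner{G_m\psi}{AG_m\psi}
 &=\tfrac12\inner{\psi}{[G_m,[A,G_m]]\psi}=-\tfrac12\inner{\psi}{V_m\psi}\\
 &=\int_\kappa^{\ome_m}\frac{v(\ome)^2}{\ome}\int\frac{\ome}{x+\ome}\,d\mu(x)\,d\ome
   +\frac h2\inner{\psi}{\sigma_1\psi}.
\end{align*}
The inner integral is at most $F(\ome_k)$, and $\lambda(\ome_m)\leq8\alpha_kt$.
The left side is at least $t\norm{(1-P_t)G_m\psi}^2$. It remains to use \eqref{Fm}.
\end{proof}

\begin{prop}[Loss of spectral weight]\label{P window}
There are absolute constants $K\geq1$ and $\theta\in[1/2,1)$ with the following
property. Let $0\leq k<k'$, $\ell:=k'-k$, $\ep\ell\leq1$, $\kappa\leq\ome_{k'}$ and
$F(\ome_k)\leq\gamma$. Then
\begin{equation}
 \norm{(G_{k'}-G_k)\psi}^2\leq K\alpha_k\ell\gamma. \label{growth}
\end{equation}
If in addition
\begin{equation}
 h\sqrt\gamma\leq2\ome_{k'},\qquad \ell\geq K(1+\alpha_kY_k^2),\qquad
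 \alpha_k\ell\gamma\geq K(1+\norm{G_k\psi}^2), \label{cond}
\end{equation}
then $F(\ome_{k'})\leq\theta\gamma$.
\end{prop}
\begin{proof}
Lemma \ref{L rem} with $m=k'$ gives \eqref{growth}. For the second statement we use
the preceding lemmas with $m=k'-n_0$, where the integer $n_0\geq1$ is chosen below.
If $K\geq2n_0$, then $m-k\geq\ell/2$. If $K$ is also large enough, Lemma \ref{L low}
gives $\norm{\Theta}^2\geq\alpha_k\ell\mu_0/4$. On the other hand,
\begin{equation*}
 \norm{\Theta}\leq\norm{P_t\Theta}+\norm{(1-P_t)G_m\psi}+\norm{G_k\psi}
 +\norm{(G_m-G_k)\psi-\im\Theta}.
\end{equation*}
Lemmas \ref{L rem} and \ref{L cons} therefore yield
\begin{equation*}
 \alpha_k\ell\mu_0\leq C_1\big(\alpha_k\ell\Delta+\alpha_k\gamma+1
 +\norm{G_k\psi}^2\big),
\end{equation*}
where $C_1$ is an absolute constant which depends neither on $n_0$ nor on $K$.
By \eqref{cond} and $\Delta\leq\gamma-\mu_0$,
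\begin{equation*}
 \mu_0\leq C_1(\gamma-\mu_0)+2C_1\gamma/K .
\end{equation*}
For $K\geq4C_1$ we conclude that $\mu_0\leq(1-2\delta_0)\gamma$, where
$\delta_0:=1/(4C_1+4)$. Finally,
\begin{equation*}
 F(\ome_{k'})\leq\mu_0+(\ome_{k'}/t)^{1/2}F(t)\leq\mu_0+2^{(1-n_0)/2}\gamma .
\end{equation*}
We choose $n_0$ with $2^{(1-n_0)/2}\leq\delta_0$, then $K$, and put
$\theta:=1-\delta_0$.
\end{proof}

We now let $\kappa$, $h$ and $\psi$ vary. For an integer $k\geq0$ and $\gamma>0$
consider the statement
\begin{itemize}
\item[$\cP(k,\gamma)$:] $F(\ome_k)\leq\gamma$ for all $0<\kappa\leq\ome_k$, all
$0\leq h\leq\ome_k/\sqrt\gamma$ and all ground states of $H_\kappa(h\be_1)$.
\end{itemize}
It is trivially true for $\gamma\geq2$. It implies $\cP(k',\gamma')$ for all
$k'\geq k$ and $\gamma'\geq\gamma$. By \eqref{Fm} and Propositions \ref{A1} and
\ref{A2}, it also implies
\begin{equation}
 W_\kappa(h)\leq h\sqrt\gamma\qquad\text{for }0\leq\kappa\leq\ome_k,\quad
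 0\leq h\leq\ome_k/\sqrt\gamma. \label{Wbound}
\end{equation}
We define $\varrho:=\lceil64K^2\rceil$, $k_0:=0$ and
\begin{equation}
\begin{gathered}
 \ell_0:=\lceil2K(1+\alpha+\alpha^{-1})\rceil,\qquad \ell_r:=\varrho^r\ell_0,\\
 k_{r+1}:=k_r+\ell_r,\qquad c_r:=2\theta^r .
\end{gathered}\label{scales}
\end{equation}

\begin{prop}\label{P first}
$\cP(k_r,c_r)$ holds for every $r\geq0$ with $\ep k_r\leq1$.
\end{prop}
\begin{proof}
The case $r=0$ is trivial. Suppose that the claim holds up to $r$ and that
$\ep k_{r+1}\leq1$. Take $\kappa,h,\psi$ as in $\cP(k_{r+1},c_{r+1})$. The sequence
$\ome_{k_i}/\sqrt{c_i}$ is decreasing, so $F(\ome_{k_i})\leq c_i$ for all $i\leq r$.

Put $Z_i:=\alpha\ell_ic_i$. Then $Z_0\geq4K$ and
$Z_{i+1}/Z_i\geq\varrho/2\geq32K^2$. Since $\norm{G_0}=1/2$, \eqref{growth} gives
\begin{equation*}
 \norm{G_{k_r}\psi}\leq\frac12+\sum_{i<r}\sqrt{2KZ_i}
 \leq\frac12+\Big(\frac{Z_r}{4K}\Big)^{1/2}.
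\end{equation*}
Hence $K(1+\norm{G_{k_r}\psi}^2)\leq3K/2+Z_r/2\leq Z_r$. We also have
$\ell_r\geq K(1+2\alpha)$ and $h\sqrt{c_r}\leq2\ome_{k_{r+1}}$. Thus \eqref{cond}
holds with $k=k_r$, $k'=k_{r+1}$ and $\gamma=c_r$, and
$F(\ome_{k_{r+1}})\leq c_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $\ep=0$. By Proposition \ref{P first} and \eqref{Wbound} with $\kappa=0$, we
have $M\leq\sqrt{c_r}$ for every $r$. Hence $M=0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}
The windows in Proposition \ref{P first} grow geometrically because our bound on
$\norm{G_k\psi}$ grows. We show that $\norm{G_k\psi}$ in fact stays bounded once the
effective coupling $\alpha_k\gamma$ is small.

Let $\eta\in(0,1/4]$ and $\zeta_0\in(0,1/8]$ be small absolute constants. We fix
$\eta$ in Lemma \ref{L G}, and $\zeta_0$ afterwards. Let $R$ be the least $r\geq0$
with $\alpha c_r\leq\eta/4$, and set
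\begin{equation*}
 k_*:=k_R+4R,\qquad J:=1+96\alpha k_*,\qquad \zeta:=\zeta_0(J+2)^{-2}.
\end{equation*}
In this section we assume
\begin{equation}
 \ep\leq\min\{\zeta\eta,\,(k_*+1)^{-1}\}. \label{eps}
\end{equation}
If $R=0$, then $k_*=0$. If $R\geq1$, then $\alpha>\eta/8$, so that
$\ell_0\leq C(1+\alpha)$ and $R\leq C\log(2+\alpha)$. In both cases $k_*$ and $J$ are
bounded by a fixed power of $2+\alpha$. Hence \eqref{range} implies \eqref{eps} for
suitable absolute constants $c$ and $\nu$.

We define a decreasing sequence by $\gamma_{k_*}:=c_R/\theta$ and
\begin{equation}
 \gamma_k:=2^{(k_*-k)/4}\gamma_{k_*}\quad(0\leq k\leq k_*),\qquad
 \frac1{\gamma_{k+1}}:=\frac1{\gamma_k}+\zeta\alpha_k\quad(k\geq k_*).
 \label{gamma}
\end{equation}
We have $\gamma_k\geq2$ for $k\leq k_R$, and $\gamma_k\geq c_R$ for $k\leq k_*$.
By Proposition \ref{P first}, $\cP(k,\gamma_k)$ holds for $k\leq k_*$.

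Put $g_k:=\alpha_k\gamma_k$. Then $g_{k_*}\leq\eta$, and
$g_{k+1}^{-1}=2^{-\ep}(g_k^{-1}+\zeta)$ for $k\geq k_*$. Since
$2^\ep\leq1+\zeta\eta$, induction shows that
\begin{equation}
 \alpha_k\gamma_k\leq\eta,\qquad \gamma_k\leq(1+\zeta\eta)\gamma_{k+1}
 \qquad(k\geq k_*). \label{weak}
\end{equation}
In particular $\gamma_k\leq2^{1/4}\gamma_{k+1}$ for all $k\geq0$, and
$\ome_k/\sqrt{\gamma_k}$ is decreasing.

The next lemma converts the bound on the lowest energy into an operator bound.

\begin{lem}\label{L form}
Assume $\cP(i,\gamma_i)$ for $0\leq i\leq k$. Let $0<\kappa\leq\ome_k$ and
$h\sqrt{\gamma_k}\leq\ome_k/2$, and put $D:=1+A/\ome_k$. Then
\begin{equation*}
 \norm{D^{-1/4}\sigma_jD^{-1/4}}\leq C\sqrt{\gamma_k}\quad(j\leq n),\qquad
 Y_k\leq C\sqrt{\gamma_k}.
\end{equation*}
\end{lem}
\begin{proof}
Let $0\leq i\leq k$ and $h':=\ome_i/(2\sqrt{\gamma_i})\geq h$. By Proposition
\ref{A1} and \eqref{Wbound},
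\begin{equation*}
 A\mp h'\sigma_j\geq E_\kappa(h\be_1\pm h'\be_j)-E_\kappa(h\be_1)
 \geq-W_\kappa(2h')\geq-\ome_i .
\end{equation*}
Hence $\norm{P_{\ome_i}\sigma_jP_{\ome_i}}\leq4\sqrt{\gamma_i}$. It follows that
\begin{equation*}
 \norm{P_{2^r\ome_k}\sigma_jP_{2^r\ome_k}}\leq4\cdot2^{r/8}\sqrt{\gamma_k},
 \qquad r\geq0,
\end{equation*}
where for $r>k$ we used $\norm{\sigma_j}=1\leq\sqrt{\gamma_0}$. Let
$Q_0:=P_{\ome_k}$ and $Q_r:=P_{2^r\ome_k}-P_{2^{r-1}\ome_k}$ for $r\geq1$. Then
\begin{equation*}
 \norm{Q_rD^{-1/4}\sigma_jD^{-1/4}Q_{r'}}\leq C2^{-(r+r')/8}\sqrt{\gamma_k}.
\end{equation*}
Summation over $r,r'$ proves the first bound, which implies the second.
\end{proof}

\begin{lem}\label{L G}
Let $k\geq k_*$ and assume $\cP(i,\gamma_i)$ for $0\leq i\leq k$. Let
$0<\kappa\leq\ome_k$ and $h\sqrt{\gamma_k}\leq\sqrt\eta\,\ome_k$. Then every ground
state $\psi$ of $H_\kappa(h\be_1)$ satisfies $\norm{G_k\psi}\leq J+2$.
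\end{lem}
\begin{proof}
\emph{Step 1: the soft modes are a small perturbation.}
Let $A_k:=H_{\ome_k}(\bzero)-E_{\ome_k}(\bzero)$ and $B:=(\kappa,\ome_k]$. We factor
off the Fock space of the modes in $B$ and write
\begin{gather*}
 H_\kappa(h\be_1)-E_{\ome_k}(\bzero)=T+V,\\
 T:=A_k+H_f^B,\qquad V:=\sum_{j=1}^n\sigma_j\phi_j(v1_B)-h\sigma_1 .
\end{gather*}
Put $D_f:=1+H_f^B/\ome_k$. By \eqref{abound} and
$\norm{v1_B}^2\leq\ome_k\lambda(\ome_k)$, we have
$\phi_j(v1_B)^2\leq8\alpha_k\ome_k^2D_f$. Since the square root is operator
monotone,
\begin{equation*}
 \norm{D_f^{-1/4}\phi_j(v1_B)D_f^{-1/4}}\leq3\sqrt{\alpha_k}\,\ome_k .
\end{equation*}
Lemma \ref{L form} applies to $A_k$, and
$(1+A_k/\ome_k)^{1/4}D_f^{1/4}\leq(1+T/\ome_k)^{1/2}$. Using \eqref{weak} and the
assumption on $h$, we obtain
\begin{equation}
 |\inner{w}{Vu}|\leq C\sqrt\eta\,\norm{(T+\ome_k)^{1/2}w}\,
 \norm{(T+\ome_k)^{1/2}u}. \label{Vform}
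\end{equation}
We fix $\eta$ so that $C\sqrt\eta\leq1/18$ here. Since
$E_\kappa(h\be_1)\leq E_{\ome_k}(\bzero)$,
\begin{equation}
 A\geq T+V\geq(17T-\ome_k)/18. \label{AT}
\end{equation}

\emph{Step 2: large angular momenta cost energy.} We claim that
\begin{equation}
 A_i\geq\ome_i/8\quad\text{on the subspace }\{|G_i|>J\},\qquad k_*\leq i\leq k.
 \label{gap}
\end{equation}
This subspace reduces $A_i$ by Proposition \ref{P ang}. For $i<k_*$ we apply
\eqref{square} with $x=1/2$ to the interval $(\ome_{k_*},\ome_i]$. Together with
$E_{\ome_i}(\bzero)\geq E_{\ome_{k_*}}(\bzero)$ it gives
\begin{equation*}
 A_{k_*}\geq\ome_iN_i/4-12\alpha_i\ome_i .
\end{equation*}
Since $\alpha_i\leq2\alpha$ for these $i$,
\begin{equation*}
 |G_{k_*}|\leq\frac12+\sum_{i<k_*}N_i
 \leq\frac12+96\alpha k_*+\frac{4A_{k_*}}{\ome_{k_*}} .
\end{equation*}
This proves \eqref{gap} for $i=k_*$.

We proceed by adding one octave at a time, as in the gap estimates of \cite{Pizzo}.
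Suppose that \eqref{gap} holds for some $i<k$. We use Step 1 with $i$ in place of
$k$, with $\kappa=\ome_{i+1}$ and $h=0$. The operators $T$, $G_i$, $L_i$ and $N_i$
commute. On the part of $\{|G_{i+1}|>J\}$ where $N_i\geq1$, we have
$T\geq\ome_i/2$. On the part where $N_i=0$, we have $G_i=G_{i+1}$ and hence
$T\geq\ome_i/8$. By \eqref{AT}, $A_{i+1}\geq\ome_i/16=\ome_{i+1}/8$ on
$\{|G_{i+1}|>J\}$. Thus \eqref{gap} is proved.

\emph{Step 3: the second moment.} We return to the given $\kappa$ and $h$.
By \eqref{AT}, $\inner{\psi}{T\psi}\leq\ome_k/17$. For $b>0$ let
\begin{equation*}
 \varphi(z):=\min\{(|z|-J)_+,b\},\qquad u:=\varphi(G_k)\psi .
\end{equation*}
By \eqref{AT} and \eqref{gap}, $\inner{u}{Au}\geq\ome_k\norm{u}^2/16$. Let $\psi_z$
be the component of $\psi$ in $\ker(G_k-z)$. The operator $T$ commutes with $G_k$,
and $V$ changes $G_k$ by at most $1$. Since $A\psi=0$, \eqref{Vform} gives
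\begin{align*}
 \inner{u}{Au}
 &=-\frac12\sum_{z,z'}(\varphi(z)-\varphi(z'))^2\inner{\psi_z}{V\psi_{z'}}
 \leq\sum_z|\inner{\psi_z}{V\psi_{z+1}}|\\
 &\leq\frac1{18}\inner{\psi}{(T+\ome_k)\psi}\leq\frac{\ome_k}{17}.
\end{align*}
Hence $\norm{u}\leq1$. Letting $b\to\infty$ completes the proof.
\end{proof}

\begin{prop}\label{P second}
If $\zeta_0$ is small enough, $\cP(k,\gamma_k)$ holds for all $k\geq0$.
\end{prop}
\begin{proof}
Let $k'>k_*$ and suppose that the claim holds for all smaller indices. If
$\gamma_{k'}\geq c_R$, then $\cP(k',\gamma_{k'})$ follows from $\cP(k_R,c_R)$.
So assume $\gamma_{k'}<c_R$, and put
\begin{equation*}
 \gamma:=\gamma_{k'}/\theta,\qquad \delta:=(\theta^{-1}-1)/2 .
\end{equation*}
Let $q$ be the least index with $\gamma_q\leq\gamma$. Then $k_*<q\leq k'$ and
$\gamma_{q-1}>\gamma$. For small $\zeta_0$, \eqref{weak} gives
$\gamma_q/\gamma_{k'}\geq(1+2\delta)/(1+\zeta\eta)\geq1+\delta$. Thus $q<k'$, and by
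\eqref{gamma},
\begin{equation}
 \zeta\gamma\sum_{i=q}^{k'-1}\alpha_i\geq\frac{\gamma_q}{\gamma_{k'}}-1\geq\delta.
 \label{mass}
\end{equation}

Let $\ell:=\min\{k'-q,\lfloor1/\ep\rfloor\}$, where $1/0:=\infty$, and let
$k:=k'-\ell$. If $k>q$, then $\ep\ell\geq1/2$, and the terms with $i\geq k$ carry at
least the fraction $1-2^{-\ep\ell}\geq1/4$ of the sum in \eqref{mass}. Each of these
terms is at most $2\alpha_k$. Moreover
$\alpha_k\gamma\leq2\alpha_k\gamma_k\leq2\eta$. In all cases, therefore,
\begin{equation}
 \alpha_k\ell\gamma\geq\frac{\delta}{8\zeta}=\frac{\delta(J+2)^2}{8\zeta_0},\qquad
 \ell\geq\frac{\delta}{16\zeta_0\eta}. \label{long}
\end{equation}

Take $\kappa,h,\psi$ as in $\cP(k',\gamma_{k'})$. Since $\gamma_k\leq\gamma$,
\begin{equation*}
 h\sqrt{\gamma_k}\leq h\sqrt\gamma\leq2\ome_{k'}=2^{1-\ell}\ome_k
 \leq\sqrt\eta\,\ome_k ,
\end{equation*}
where the last step holds for small $\zeta_0$ by \eqref{long}. The induction
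hypothesis gives $F(\ome_k)\leq\gamma$. Lemmas \ref{L form} and \ref{L G} give
$\alpha_kY_k^2\leq C\eta$ and $\norm{G_k\psi}\leq J+2$. By \eqref{long}, all
conditions \eqref{cond} hold if $\zeta_0$ is below an absolute constant. Hence
$F(\ome_{k'})\leq\theta\gamma=\gamma_{k'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $b(\tau):=1+\int_1^\tau x^{-s}dx$. Then $b(\tau)\geq\tau^\ep$ and
$b(2^{i+1})-b(2^i)\leq2^{\ep i}$. In particular $b(2^{i+1})\leq2b(2^i)$, and
$b(2^{k_*})\leq1+2k_*$. Comparison with \eqref{gamma} gives a constant $B\geq1$,
depending only on $\alpha$, such that
\begin{equation}
 \gamma_k\leq B/b(2^k),\qquad k\geq0. \label{final}
\end{equation}

(i) Choose $k$ with $2^k\leq\tau<2^{k+1}$. Then $\kappa\leq\ome_k$ and
$e^{-\tau x}\leq\min\{1,(\ome_k/x)^{1/2}\}$. For $j=1,2$, Proposition \ref{P second}
with $h=0$ bounds the correlation by $\gamma_k\leq2B/b(\tau)$. The case $j=n=3$
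follows by applying this to a rotated ground state.

(ii) Let $h=|\bp|$. If $\sqrt B\,h>1$, the bound $W_0(h)\leq h$ suffices. So let
$\sqrt B\,h\leq1$. By Proposition \ref{P second} and \eqref{Wbound},
\begin{equation*}
 W_0(h)\leq h\sqrt{\gamma_k}\qquad\text{whenever }h\sqrt{\gamma_k}\leq2^{-k}.
\end{equation*}
For $s=1$ take the largest $k$ with $\sqrt B\,h\leq2^{-k}$. By \eqref{final},
$W_0(h)\leq h\sqrt B\,(1+k\log2)^{-1/2}$, which gives the claim. For $s<1$ take the
largest $k$ with $\sqrt B\,h\leq2^{-k(1+s)/2}$. Since $\gamma_k\leq B2^{-\ep k}$,
\begin{equation*}
 W_0(h)\leq h\sqrt{\gamma_k}\leq2^{-k}\leq2(\sqrt B\,h)^{2/(1+s)}. \qedhere
\end{equation*}
\end{proof}

\appendix
\section{Basic Facts on the Lowest Energy}
The first two propositions are the counterparts of statements in
\cite[Appendix C]{Sasaki}. The third is well known; see \cite{AH}.

\begin{prop}[Concavity and symmetry]\label{A1}
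Let $0\leq\kappa\leq1$. The function $E_\kappa(\bp)$ is concave and depends only on
$|\bp|$. The function $W_\kappa$ is convex and non-decreasing, and
$0\leq W_\kappa(h)\leq h$. If $\psi$ is a ground state of $H_\kappa(h\be_1)$, then
$W_\kappa(h)\leq h\inner{\psi}{\sigma_1\psi}$.
\end{prop}
\begin{proof}
$E_\kappa$ is an infimum of affine functions with slope at most $1$. A simultaneous
rotation of the spin and of the fields by $O\in SO(n)$ transforms $H_\kappa(\bp)$
into $H_\kappa(O\bp)$. A concave radial function is non-increasing in $|\bp|$.
For the last claim use $\psi$ as a trial vector for $H_\kappa(\bzero)$.
\end{proof}

\begin{prop}[Removal of the infrared cutoff]\label{A2}
For $0\leq\kappa'\leq\kappa\leq1$,
\begin{equation*}
 E_\kappa(\bp)-n\lambda(\kappa)\leq E_{\kappa'}(\bp)\leq E_\kappa(\bp).
\end{equation*}
In particular $W_\kappa(h)\to W_0(h)$ as $\kappa\to0$.
\end{prop}
\begin{proof}
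For the upper bound take trial vectors without bosons in $(\kappa',\kappa]$. The
lower bound is \eqref{square} with $x=1$.
\end{proof}

\begin{prop}[Ground state for $\kappa>0$]\label{A3}
For $0<\kappa\leq1$, $E_\kappa(\bp)$ is an eigenvalue of $H_\kappa(\bp)$.
\end{prop}
\begin{proof}
The case $\kappa=1$ is trivial. Otherwise divide $(\kappa,1]$ into finitely many
intervals of length at most $\delta$, and replace $\ome$ in $H_f$ by its supremum on
each of them. The restrictions of $v$ to these intervals, taken in each of the $n$
components, span a finite dimensional subspace which reduces the new dispersion
relation. The new Hamiltonian is therefore the sum of a system of finitely many
oscillators coupled to the spin, which has compact resolvent, and of an independent
free field with frequencies at least $\kappa$. Its essential spectrum starts at
least $\kappa$ above its lowest energy. It differs from $H_\kappa(\bp)$ by an
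operator with $H_f$-bound at most $\delta/\kappa$. The convergence as $\delta\to0$ is
thus in the norm resolvent sense, and $H_\kappa(\bp)$ has the same property.
\end{proof}

\end{document}
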